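\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\rk}{\operatorname{rk}}

\title{Zero-Sum Cycles without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Label the edges of a digraph by elements of a finite group $\Gamma$ of order $k\ge2$. Sivashankar proved that degree $O(k)$ forces a zero-sum directed cycle in a regular digraph, and asked what happens when regularity is relaxed or replaced by strong connectivity. We prove that every digraph with minimum outdegree $\delta$ and maximum indegree $\Delta$ has $\lfloor\delta/(10^5k\log(2\Delta/\delta))\rfloor$ vertex-disjoint zero-sum cycles. This answers his question on the degree ratio and removes the Eulerian hypothesis. For strongly connected digraphs of bounded directed tree-width, we prove that large indegrees and outdegrees force a zero-sum cycle if and only if $k$ is prime. In this class, therefore, Thomassen's even cycle theorem extends exactly to the groups of prime order. Finally, if $\Gamma$ is abelian, minimum outdegree $k$ alone forces vertex-disjoint cycles whose labels sum to zero. This threshold is exact for cyclic groups.
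\end{abstract}

\maketitle

\section{Introduction}

All digraphs in this paper are finite and nonempty, and have no loops or
parallel edges. Opposite edges are allowed. Paths and cycles are directed
and do not repeat vertices, and \emph{disjoint} means vertex-disjoint. For
a vertex set $X$, we write $N^+(X)$ and $N^-(X)$ for the sets of its
outneighbours and inneighbours outside $X$. We call $X$ \emph{strong} if it
induces a strongly connected subdigraph. A digraph with at least three
vertices is \emph{strongly $2$-connected} if the deletion of any one vertex
leaves it strongly connected. We write $\dtw(D)$ for the directed
tree-width of $D$~\cite{JRST}. Logarithms are natural unless a base is
shown.

Fix a finite group $\Gamma$ of order $k\ge2$. A \emph{$\Gamma$-labelling} of
$D$ is a map $w\colon E(D)\to\Gamma$. For a path or cycle $P$, let $w(P)$ be
the product of its labels in the order of traversal. A cycle $C$ is
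\emph{zero-sum} if $w(C)$ is the identity. We use additive notation when
$\Gamma$ is abelian. The constant labelling $1\in\mathbb Z_k$ turns every
statement below about zero-sum cycles into one about cycles of length
divisible by $k$.

Sivashankar~\cite{Siv} proved that a $d$-regular digraph has a zero-sum
cycle under every $\Gamma$-labelling once $d\ge e^3(k-1)$. Large minimum
degree is not enough by itself, even for $k=2$~\cite{Thomassen1985}. Which
weaker hypotheses can take the place of regularity?

\subsection{Main results}

We give three answers. Below, $\delta$ is the minimum outdegree and $\Delta$
is the maximum indegree.
\begin{itemize}
\item Theorem~\ref{thm:ratio} finds
$\lfloor\delta/(10^5k\log(2\Delta/\delta))\rfloor$ disjoint zero-sum cycles
in every $\Gamma$-labelled digraph. Corollary~\ref{cor:edge} is the
edge-disjoint version. By Corollary~\ref{cor:alpha}, the condition
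$\delta^{1+\alpha}/\Delta^\alpha\ge C_\alpha k$ forces a zero-sum cycle for
every $\alpha>0$. Sivashankar~\cite[Question~7.2]{Siv} asked whether some
$\alpha<2$ works for Eulerian digraphs.

\item Theorem~\ref{thm:prime} gives, for each prime $p$, a constant $C_p$
with the following property. Every strongly connected $\mathbb Z_p$-labelled
digraph $D$ whose indegrees and outdegrees are at least $C_p(\dtw(D)+1)$ has
a zero-sum cycle. There is no bound on the maximum degree.

\item Proposition~\ref{prop:composite} shows that this fails for every group
whose order is not prime, already at directed tree-width $2$. In
particular, \cite[Conjecture~7.1]{Siv} is false for each such group, whatever
function of $k$ replaces the proposed degree $k+1$.

\item Theorem~\ref{thm:union} assumes only that $\Gamma$ is abelian and
$\delta\ge k$. It gives a nonempty family of disjoint cycles with total
label zero. For an abelian $p$-group, $k$ can be replaced by the Davenport
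constant. These thresholds are exact for cyclic groups and for $p$-groups.
\end{itemize}

The degree condition in Theorem~\ref{thm:ratio} has the right order when
either $k$ or $\Delta/\delta$ is bounded, by
Proposition~\ref{prop:log}. We do not know whether it is optimal when both
grow. We also do not settle the prime case for unbounded directed
tree-width. Section~7 reduces that case to a question about unlabelled
digraphs.

\subsection{Earlier results and proof strategy}

Friedland~\cite{Friedland} found even cycles in regular digraphs by playing
the van der Waerden bound for a permanent against Hadamard's bound for a
determinant. Sivashankar~\cite{Siv} extended this comparison to all finite
groups by means of block matrices, and obtained packing theorems from it by
interpolation. Alon and Linial~\cite{AlonLinial} had used the local lemma.
Up to absolute constants, the resulting sufficient conditions for a zero-sum
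cycle are
\[
\begin{array}{lll}
\text{Alon--Linial:}&\delta\ge k\log(\delta\Delta)&\text{for all digraphs},\\[.4ex]
\text{Sivashankar:}&\delta\ge k(\Delta/\delta)^2&\text{for Eulerian digraphs},\\[.4ex]
\text{Theorem~\ref{thm:ratio}:}&\delta\ge k\log(2\Delta/\delta)&\text{for all digraphs}.
\end{array}
\]
The third is implied by each of the first two.

An irregular digraph need not have a cycle cover, so its permanent may
vanish. We look for disjoint paths whose contraction produces a matrix with
a large permanent. First we solve a fractional version of this problem. A
vertex may serve as the end of a path with a weight that decays
exponentially in the number of its unusable edges. A violation of Hall's
condition then leads to a smaller solution, so a smallest solution has no
violation. We round it using Gurvits's inequality for stable
polynomials~\cite{Gurvits}. This use of stable polynomials under a matroid
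constraint follows Anari and Oveis Gharan~\cite{AOG} and Straszak and
Vishnoi~\cite{SV}.

Thomassen~\cite{Thomassen1992} proved that in a strongly connected digraph,
indegrees and outdegrees at least $3$ force a zero-sum cycle over
$\mathbb Z_2$. Diwan~\cite{Diwan} asked whether some degree bound does the
same for $\mathbb Z_k$, and \cite[Conjecture~7.1]{Siv} proposes the bound
$k+1$ for every group. Like Thomassen, we first pass to a strongly
$2$-connected digraph. We then find a long sequence of disjoint strong sets,
each with an edge to every earlier one, and route two paths forward along
the sequence. The backward edges supply many independent detours of the
same nonzero weight. For prime $p$, a suitable number of these detours
corrects any residue.

For unions of cycles we use determinants differently. With $k$ outgoing
edges at each vertex, there are enough free edge weights to make $k$ twisted
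matrices singular at once. Lowering the rank of a matrix by the minimum
outdegree in this way is a standard device in index coding, due to Birk and
Kol~\cite{BirkKol}. For $p$-groups we combine it with Olson's group algebra
argument~\cite{Olson}.

\subsection{Related work}

Steiner~\cite{Steiner2020} found disjoint cycles of distinct lengths in
digraphs of large outdegree and bounded directed tree-width. Albrechtsen and
Steiner~\cite{AlbrechtsenSteiner} removed the second hypothesis. The
splitting step at the start of Lemma~\ref{lem:tower} is close to arguments
in those papers. Steiner~\cite{Steiner2026} also proved that $d$-regular
digraphs have directed tree-width $\Omega(d)$, so Theorem~\ref{thm:prime}
concerns digraphs that are far from regular. Chang, Cheng, Wang, and
Wei~\cite{CCWW} recently proved Mader's conjecture that large outdegree
forces a subdivision of every acyclic digraph. Such subdivisions contain no
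cycles, so their theorem does not apply directly here. For zero-sum cycles
in complete digraphs and in undirected graphs, see the references
in~\cite{Siv}.

Section~2 states the determinant bound in the weighted form that we need.
Sections~3, 4, and~5 prove the three theorems and are independent of one
another. Section~6 contains the constructions, and Section~7 lists what
remains open.

\section{A weighted determinant bound}

The next lemma is the argument of \cite[Theorem~4.1]{Siv} with weights on
the edges. We use the following consequence of \cite[Lemma~2.3]{Siv}. Let
$B$ be a block matrix with a $q\times q$ block $B_{uv}$ for each edge $uv$ of
a digraph on $[m]$, and zero blocks elsewhere. Then
\begin{equation}\label{eq:block}
 [z_1\cdots z_m]\det\bigl(I-\diag(z_1I_q,\ldots,z_mI_q)B\bigr)
 =\sum_{\mathcal C}\prod_{C\in\mathcal C}\bigl(-\tr B(C)\bigr).
\end{equation}
Here $\mathcal C$ runs over the cycle covers, that is, the spanning families
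of disjoint cycles, and $B(C)$ is the product of the blocks along $C$.

\begin{lemma}\label{lem:det}
Let $A=(a_{uv})$ be a nonnegative $m\times m$ matrix whose rows have
Euclidean norm at most $1$. Let $H$ be the digraph of its positive
off-diagonal entries, with a $\Gamma$-labelling. If $H$ does not contain
$\ell$ disjoint zero-sum cycles, then
\[
 \per A\le2^\ell\bigl(1+\sqrt{e\ell k}\bigr)^m.
\]
\end{lemma}

\begin{proof}
Suppose first that the diagonal of $A$ is zero. Put
\[
 P(x):=\sum_{\mathcal C}x^{N_0(\mathcal C)}\prod_{uv\in E(\mathcal C)}a_{uv},
\]
where $N_0(\mathcal C)$ counts the zero-sum cycles of the cover
$\mathcal C$. Since $\deg P<\ell$, its $\ell$th finite difference vanishes,
and
\begin{equation}\label{eq:difference}
 \per A=P(1)=\sum_{j=1}^\ell(-1)^{j-1}\binom\ell jP(1-jk).
\end{equation}

Fix $j$. For $h\in\Gamma$, let $P_h$ be the permutation matrix of left
multiplication by $h$, and let $J$ be the all-ones $k\times k$ matrix. Let
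$R_h$ be the direct sum of $P_h-J/k$ and $j-1$ copies of $P_h$. Then
$R_gR_h=R_{gh}$, and the rows of $R_h$ have norm at most $1$. Moreover,
$-\tr R_h$ equals $1-jk$ at the identity and $1$ elsewhere. Thus, with
$B_{uv}=a_{uv}R_{w(uv)}$, the right side of~\eqref{eq:block} is $P(1-jk)$.
When every $|z_v|$ equals $s:=(jk)^{-1/2}$, each row of the matrix
in~\eqref{eq:block} has squared norm at most $1+s^2$. Hadamard's inequality
and Cauchy's estimate give
\[
 |P(1-jk)|\le s^{-m}(1+s^2)^{jkm/2}\le(ejk)^{m/2}.
\]
By~\eqref{eq:difference}, $\per A\le2^\ell(e\ell k)^{m/2}$.

In general, let $A'$ be $A$ with its diagonal replaced by zero. The diagonal
entries of $A$ are at most $1$, so $\per A$ is at most the sum of the
permanents of all principal submatrices of $A'$. Applying the preceding
bound to each of them proves the lemma.
\end{proof}

\section{Irregular digraphs}

\begin{theorem}\label{thm:ratio}
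Let $\Gamma$ be a finite group of order $k\ge2$. Every $\Gamma$-labelled
digraph with minimum outdegree $\delta\ge1$ and maximum indegree $\Delta$
contains at least
\[
 \left\lfloor\frac{\delta}{10^5\,k\log(2\Delta/\delta)}\right\rfloor
\]
disjoint zero-sum cycles.
\end{theorem}

In this section $D$ is such a digraph, with vertex set $V$. Note that
$\Delta\ge\delta$. Put
\[
 \varepsilon:=\frac{\delta}{2\Delta},
 \qquad
 r:=\frac{\delta}{2\log(1+1/\varepsilon)}.
\]
We write $d_W(x)$ for the number of outneighbours of $x$ in $W$, and
$y(W):=\sum_{x\in W}y_x$ for $y\in\mathbb R^V$.

\subsection{Linkages}

Let $Z\subseteq V$ be nonempty. A \emph{$Z$-base} is the set of last
vertices of $|Z|$ disjoint paths that start in $Z$. Paths of length zero are
allowed. Let $\mathcal B(Z)$ be the convex hull of the indicator vectors of
the $Z$-bases. A \emph{cut} is a pair $(R,S)$ of disjoint vertex sets with
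$N^+(R)\subseteq S$.

\begin{lemma}\label{lem:link}
Let $y\in\mathbb R^V$ be nonnegative.
\begin{enumerate}
\item[(a)] If $y\in\mathcal B(Z)$, then $|Z\cap(R\cup S)|\le|S|+y(R)$ for
every cut $(R,S)$.
\item[(b)] If $|Z|\le|S|+y(R)$ for every cut with $Z\subseteq R\cup S$, then
some $y'\in\mathcal B(Z)$ satisfies $y'\le y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path that starts in $R\cup S$ either meets $S$ or ends in $R$. This
proves~(a) for indicator vectors, and hence in general.

For~(b), replace each vertex $v$ by an arc $v^-v^+$ of capacity $1$, and each
edge $uv$ by an arc $u^+v^-$ of infinite capacity. Join a source to each
$v^-$ with $v\in Z$ by an arc of infinite capacity, and join each $v^+$ to a
sink by an arc of capacity $y_v$. Given a source--sink cut of finite
capacity, let $R$ consist of the $v$ with $v^+$ on the source side, and let
$S$ consist of the other $v$ with $v^-$ on the source side. Then $(R,S)$ is
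a cut with $Z\subseteq R\cup S$, and the capacity is $|S|+y(R)$. So there is
a flow of value $|Z|$. If we disregard the capacities at the sink, this flow
is a convex combination of integral flows of value $|Z|$. Each of those
enters the sink through a $Z$-base. We take $y'_v$ to be the flow from $v^+$
to the sink.
\end{proof}

\subsection{A fractional cycle cover}

\begin{lemma}\label{lem:fractional}
There are a set $Z$ of size $m>\delta/2$, a vector $y\in\mathcal B(Z)$ with
support $X$, and a probability vector $q_x=(q_{xu})_{u\in Z}$ on the
outneighbours of $x$ in $Z$ for each $x\in X$, such that
\begin{equation}\label{eq:fractional}
 \sum_{x\in X}y_xq_{xu}=1\quad(u\in Z),
 \qquad
 \sum_{x\in X}y_x\log\|q_x\|_2^2\le m\log\frac er.
\end{equation}
\end{lemma}

\begin{proof}
Call $(Z,y)$ \emph{admissible} if $Z\ne\varnothing$, $y\in\mathcal B(Z)$, and
\begin{equation}\label{eq:admissible}
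 y_x+\varepsilon\le(1+\varepsilon)\exp\bigl(-d_{V\setminus Z}(x)/r\bigr)
 \qquad\text{whenever }y_x>0.
\end{equation}
The set $V$ with the all-ones vector is admissible. Choose an admissible
pair with $m=|Z|$ as small as possible, and let $X$ be the support of $y$.
By~\eqref{eq:admissible}, each $x\in X$ has fewer than
$r\log(1+1/\varepsilon)=\delta/2$ outneighbours outside $Z$, and so more than
$\delta/2$ in $Z$. Hence
\begin{equation}\label{eq:support}
 m>\frac\delta2,
 \qquad
 |X|\le\frac{2\Delta m}{\delta}=\frac m\varepsilon.
\end{equation}

\medskip\noindent\emph{Hall's condition.}
For $W\subseteq Z$, define
\[
 y^W_x:=\max\left\{0,\;y_x-\frac{y_x+\varepsilon}{r}\,d_{Z\setminus W}(x)\right\}.
\]
We claim that $y^W(V)\le|W|$ for all $W\subseteq Z$. Suppose not, and choose
$W$ to maximize $y^W(V)-|W|$. Since $y^Z(V)=m$, we have $W\ne Z$. If
$y^W_x>0$, then
\[
 y^W_x+\varepsilon
 =(y_x+\varepsilon)\left(1-\frac{d_{Z\setminus W}(x)}r\right)
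 \le(1+\varepsilon)\exp\bigl(-d_{V\setminus W}(x)/r\bigr).
\]
So $(W,y^W)$ satisfies~\eqref{eq:admissible}. Some $y^W_x$ is positive, and
this $x$ has an outneighbour in $W$. Thus $W\ne\varnothing$.

Let $(R,S)$ be a cut with $W\subseteq R\cup S$, and put $W':=Z\cap(R\cup S)$.
Then $W\subseteq W'$, so $y^{W'}\ge y^W$. No vertex of $R$ has an
outneighbour in $Z\setminus W'$, so $y^{W'}=y$ on $R$. By the choice of $W$
and Lemma~\ref{lem:link}(a),
\[
 y^W(V)-|W|\ \ge\ y^{W'}(V)-|W'|
 \ \ge\ y^W(V)-y^W(R)+y(R)-\bigl(|S|+y(R)\bigr).
\]
That is, $|W|\le|S|+y^W(R)$. Lemma~\ref{lem:link}(b) now gives
$y'\in\mathcal B(W)$ with $y'\le y^W$. The pair $(W,y')$ is admissible,
contrary to the choice of $Z$. This proves the claim.

\medskip\noindent\emph{The vectors $q_x$.}
Form a bipartite network with supply $y_x$ at each $x\in X$ and demand $1$ at
a separate copy of each $u\in Z$. Give each edge $xu$ of $D$ from $X$ to $Z$
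capacity $(y_x+\varepsilon)/r$. The cheapest source--sink cut whose source
side meets $Z$ in $W$ has capacity $|W|+m-y^W(V)$, which is at least $m$. So
there is a flow $f$ meeting all supplies and demands. Put
$q_{xu}:=f_{xu}/y_x$. The equations in~\eqref{eq:fractional} hold, and
\[
 \|q_x\|_2^2\le\max_uq_{xu}\le\frac{1+\varepsilon/y_x}{r}.
\]
Therefore $\sum_xy_x\log\|q_x\|_2^2\le\varepsilon|X|-m\log r$, and
\eqref{eq:support} finishes the proof.
\end{proof}

\subsection{Rounding}

Call a homogeneous polynomial \emph{stable} if it has no zero at which every
variable has positive real part.

\begin{lemma}[Gurvits~\cite{Gurvits}]\label{lem:gurvits}
Let $h$ be a stable homogeneous polynomial of degree $N$ in $N$ variables
with nonnegative coefficients. Then
\[
 [z_1\cdots z_N]h\ge\frac{N!}{N^N}\,\inf_{z>0}\frac{h(z)}{z_1\cdots z_N}.
\]
\end{lemma}

\begin{lemma}\label{lem:round}
In the setting of Lemma~\ref{lem:fractional}, put $a_{xu}:=q_{xu}/\|q_x\|_2$.
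There is a $Z$-base $T\subseteq X$ with
\[
 \per(a_{xu})_{x\in T,\,u\in Z}\ge\left(\frac{\sqrt r}{25}\right)^m.
\]
\end{lemma}

\begin{proof}
The $Z$-bases contained in $X$ are the bases of a matroid of rank $m$ on $X$.
It is a gammoid, so it and its dual are representable over
$\mathbb R$~\cite{Oxley}. Its base polytope is defined by $y\ge0$, $y(X)=m$,
and $y(W)\le\rk W$ for $W\subseteq X$~\cite{Schrijver}.

We first arrange that $|X|\le2m$. Keep the vectors $q_x$ fixed, and
intersect the base polytope with the $m$ equations in~\eqref{eq:fractional}.
Replace $y$ by a vertex of this intersection that minimizes
$\sum_xy_x\log\|q_x\|_2^2$, and replace $X$ by its support. Then
\eqref{eq:fractional} still holds. By submodularity, the tight rank
constraints are spanned by those of a chain of nonempty sets. As $y$ is
positive on $X$, the ranks along this chain are distinct positive integers,
so the chain has at most $m$ members. Hence $y$ is determined by at most
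$2m$ equations, and $|X|\le2m$.

Represent the dual matroid by vectors $v_x\in\mathbb R^{|X|-m}$. By the
Cauchy--Binet formula,
\[
 g(z):=\det\Bigl(\sum_{x\in X}z_xv_xv_x^{\mathsf T}\Bigr)
 =\sum_Tc_T\prod_{x\in X\setminus T}z_x,
\]
where $T$ runs over the $Z$-bases in $X$ and every $c_T$ is positive. If
$|X|=m$, then $g=1$. The polynomial $g$ is stable, because the matrix has
positive definite real part when all $z_x$ have positive real part. Since
$y$ is a convex combination of bases, the ratio $g(z)/\prod_xz_x^{1-y_x}$ has
a positive infimum over $z>0$. Choose a point where the ratio is at most
twice this infimum. Rescale the variables so that this point is
$(1,\ldots,1)$, and divide $g$ by its value there. We then have
\[
 \sum_Tc_T=1,
 \qquad
 g(z)\ge\frac12\prod_xz_x^{1-y_x}\quad(z>0).
\]

Let $h(z):=g(z)\prod_{u\in Z}\sum_xa_{xu}z_x$. It is stable and homogeneous
of degree $|X|$. Its coefficient of $\prod_xz_x$ is
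$\sum_Tc_T\per(a_{xu})_{x\in T,u\in Z}$, which is an average of the
permanents in question. Since $y_x\le1$, the arithmetic--geometric mean
inequality with weights $y_xq_{xu}$ gives
\[
 \sum_xa_{xu}z_x
 \ge\sum_xy_xq_{xu}\frac{z_x}{\|q_x\|_2}
 \ge\prod_x\left(\frac{z_x}{\|q_x\|_2}\right)^{y_xq_{xu}}.
\]
Multiplying over $u$ and using~\eqref{eq:fractional}, we get
$h(z)\ge\frac12(r/e)^{m/2}\prod_xz_x$. By Lemma~\ref{lem:gurvits}, the
average is at least $\frac12e^{-2m}(r/e)^{m/2}$. The lemma follows because
$2e^{5/2}<25$.
\end{proof}

\subsection{Existence and packing}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Put $L:=\log(2\Delta/\delta)$ and $\ell:=\lfloor\delta/(10^5kL)\rfloor$.
Suppose that $\ell\ge1$ and that $D$ has no $\ell$ disjoint zero-sum cycles.
Take $Z$ and $T$ from Lemmas~\ref{lem:fractional} and~\ref{lem:round}. Let
$P_u$, for $u\in Z$, be disjoint paths such that $P_u$ runs from $u$ to a
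vertex $t(u)\in T$.

Let $A$ be the $Z\times Z$ matrix with entries $a_{t(u)v}$. Its rows have
norm $1$. If its $uv$-entry is positive, then $t(u)v$ is an edge of $D$, and
we give $uv$ the label $w(P_u)w(t(u)v)$. Expanding each $u$ into $P_u$ turns
disjoint cycles of this labelled digraph into disjoint cycles of $D$ with the
same label products. So Lemma~\ref{lem:det} applies. Since
$\ell\le\delta/2<m$, it gives
\[
 \frac{\sqrt r}{25}\le(\per A)^{1/m}\le2\bigl(1+\sqrt{e\ell k}\bigr)\le5\sqrt{\ell k}.
\]
Thus $r\le15625\,\ell k$. On the other hand,
$\log(1+2\Delta/\delta)\le2L$, so $r\ge\delta/(4L)\ge25000\,\ell k$. This is
a contradiction.
\end{proof}

\begin{corollary}\label{cor:edge}
Under the hypotheses of Theorem~\ref{thm:ratio}, there are at least
\[
 \frac\delta2\left\lfloor\frac{\delta}{4\cdot10^5\,k\log(2\Delta/\delta)}\right\rfloor
\]
edge-disjoint zero-sum cycles.
\end{corollary}

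\begin{proof}
Apply the theorem $\lceil\delta/2\rceil$ times, each time deleting the edges
of the cycles found. A round lowers each outdegree by at most one, so every
round begins with minimum outdegree above $\delta/2$. It remains to note
that $\log(4\Delta/\delta)\le2\log(2\Delta/\delta)$.
\end{proof}

\begin{corollary}\label{cor:alpha}
Let $\alpha>0$. If $\delta^{1+\alpha}/\Delta^\alpha\ge10^5(1+1/\alpha)k$,
then there is a zero-sum cycle.
\end{corollary}

\begin{proof}
For $x\ge1$ we have $\log(2x)\le(1+1/\alpha)x^\alpha$. Take
$x=\Delta/\delta$.
\end{proof}

\section{Strongly connected digraphs}

\begin{theorem}\label{thm:prime}
For every prime $p$ there is a constant $C_p$ such that a
$\mathbb Z_p$-labelled digraph $D$ has a zero-sum cycle in each of the
following cases.
\begin{enumerate}
\item[(a)] $D$ is strongly $2$-connected and has a subdigraph $H$ with
minimum outdegree at least $C_p(\dtw(H)+1)$.
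\item[(b)] $D$ is strongly connected, and all its indegrees and outdegrees
are at least $C_p(\dtw(D)+1)$.
\end{enumerate}
\end{theorem}

In this section $p$ is prime, labels lie in $\mathbb Z_p$, and we call $w(P)$
the \emph{weight} of $P$. A \emph{tower} of order $n$ is a sequence
$U_1,\ldots,U_n$ of disjoint strong sets with an edge from $U_i$ to $U_l$
whenever $l<i$. A path \emph{respects} the tower if it never visits $U_l$
after $U_i$ with $l<i$. The tower is \emph{threaded} if some path respects
it and meets all of its sets.

\subsection{Two paths along a tower}

\begin{lemma}\label{lem:rails}
There is $n_0=n_0(p)\ge3$ with the following property. Let $U_1,\ldots,U_n$
be a tower with $n\ge n_0$. Let $R_1$ and $R_2$ be paths from $U_1$ to $U_n$
that respect it and have no common vertex outside $U_1\cup U_n$. Suppose
that $R_1$ meets every $U_i$, and that $R_2$ meets either every $U_i$ or only
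$U_1$ and $U_n$. Then there is a zero-sum cycle.
\end{lemma}

\begin{proof}
Suppose there is none. Call $R_1$ and $R_2$ the \emph{rails}, and shorten
them so that their interiors avoid $U_1\cup U_n$. Replacing $w(uv)$ by
$w(uv)+\varphi(u)-\varphi(v)$, for a function $\varphi$ on the vertices,
preserves the weight of every cycle. We may therefore assume that each edge
of a rail between two of its interior vertices has label $0$.

For $l<i$, fix an edge from $U_i$ to $U_l$. Precede it by a shortest path in
$U_i$ from $R_1\cup R_2$, and follow it by a shortest path in $U_l$ to
$R_1\cup R_2$. We call the result the \emph{hop} from $U_i$ to $U_l$. If
both rails meet $U_i$, a fixed shortest path in $U_i$ from $R_1$ to $R_2$ is
the \emph{rung} of $U_i$. Hops and rungs have no interior vertex on a rail.

Colour each pair $1<l<i<n$ by the rail on which its hop starts, the rail on
which it ends, and its weight. By Ramsey's theorem, there is a large set $J$
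of indices on which the colour is constant. Let $\alpha$ be the common
weight. If $R_2$ meets only $U_1$ and $U_n$, all these hops run from $R_1$ to
$R_1$. Otherwise the rails play symmetric roles. So we may assume that the
hops end on $R_1$. If they start on $R_2$, we also shrink $J$ so that its
rungs have a common weight $\beta$. For large $n_0$ we can keep $|J|=3p+2$.

Let $V_1,\ldots,V_{3p}$ be the sets indexed by $J$, in order, other than the
first and last. If $R_2$ meets every $U_i$, let $U^-$ and $U^+$ be those
first and last sets. Otherwise let $U^-:=U_1$ and $U^+:=U_n$. Let $R$ be
the subpath of $R_2$ from its last vertex in $U^-$ to its first vertex in
$U^+$.

\medskip\noindent\emph{Case 1: the hops start on $R_1$.}
The hop from $V_2$ to $V_1$ and a segment of $R_1$ form a cycle of weight
$\alpha$, so $\alpha\ne0$. By the choice of $U^\pm$, the hop from $U^+$ to
$V_{2p+1}$ ends on $R_1$, and the hop from $V_2$ to $U^-$ starts on $R_1$.

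Choose indices $p+1=j_0>j_1>\cdots>j_s=1$, where $1\le s\le p$. Begin with
the edge of the hop from $U^+$ to $V_{2p+1}$ that leaves $U^+$, and follow
the rest of this hop. For $i=0,\ldots,s-1$, go along $R_1$ from $V_{2j_i-1}$
to $V_{2j_i}$, and take the hop to $V_{2j_{i+1}-1}$. Finally, go along $R_1$
from $V_1$ to $V_2$, and follow the hop to $U^-$ until it enters $U^-$. The
segments of $R_1$ are disjoint, and each $V_j$ meets at most one of the hops
used. So this is a path. Its ends do not depend on $s$, and its weight is
$s\alpha$ plus a constant. Close it with a fixed path through $U^-$, $R$,
and $U^+$. For some $s$ the resulting cycle has weight $0$.

\medskip\noindent\emph{Case 2: the hops start on $R_2$.}
The hop from $V_3$ to $V_1$, the rung of $V_2$, and one segment of each rail
form a cycle. Hence $\alpha+\beta\ne0$. For $1\le j\le p$, consider the
following detour from $R$. Take the hop from $V_{3j-1}$ to $V_{3j-2}$, follow
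$R_1$ to the rung of $V_{3j}$, and return to $R$ along this rung. The
detours are disjoint, replace disjoint segments of $R$, and each add
$\alpha+\beta$ to the weight. Close $R$ to a cycle inside $U^+\cup U^-$,
using an edge from $U^+$ to $U^-$. A suitable number of detours makes its
weight $0$.
\end{proof}

\subsection{Finding the second path}

\begin{lemma}\label{lem:second}
There is $n_1=n_1(p)$ such that every strongly $2$-connected
$\mathbb Z_p$-labelled digraph with a threaded tower of order $n_1$ has a
zero-sum cycle.
\end{lemma}

\begin{proof}
Put $B:=n_0(p)$ and $n:=n_1:=4B(B+1)$. Let $U_1,\ldots,U_n$ be the tower, and
let $Q$ be a path threading it. We may assume that $Q$ meets $U_1$ only in
its first vertex and $U_n$ only in its last. We order the vertices of $Q$
along $Q$.

For $i<n$, let $L_i$ consist of $U_i$ and the vertices of $Q$ strictly between
its first vertex in $U_i$ and its first vertex in $U_{i+1}$. Put $L_n:=U_n$.
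These sets partition $F:=V(Q)\cup\bigcup_iU_i$. The vertices of $L_i$ have
\emph{level} $i$, and levels are nondecreasing along $Q$. The sets
$W_i:=L_i\cup U_{i+1}$ for $i<n$, and $W_n:=U_n$, are strong.

A \emph{bridge} is a path with both ends in $F$ and no interior vertex in
$F$. It may be a single edge. Suppose a bridge runs from level $l$ to level
$i\ge l+B$. Then Lemma~\ref{lem:rails} applies to the tower
$W_l,U_{l+2},\ldots,U_{i-1},W_i$, with a subpath of $Q$ as $R_1$ and the bridge
as $R_2$. So we may assume that
\begin{equation}\label{eq:short}
 \text{every bridge raises the level by less than $B$.}
\end{equation}

\medskip\noindent\emph{Local bypasses.}
Let $c$ be a vertex of $Q$ of level $j$, where $3\le j\le n-1$. In $D-c$,
take a shortest path from the levels at most $j-2$ to the levels at least
$j+1$. Its interior vertices in $F$ have level $j-1$ or $j$.
By~\eqref{eq:short}, it starts at a level $l\ge j-B$ and ends at a level
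$i<j+B$. Extend it backward to $Q$ inside $W_l$, and forward to $Q$ inside
$W_i$. The resulting walk avoids $c$. It therefore has a subwalk $E_c$ that
starts on $Q$ before $c$, ends on $Q$ after $c$, and has no interior vertex
on $Q$. Every vertex of $E_c$ in $F$ has level within $B$ of $j$.

\medskip\noindent\emph{Chaining the bypasses.}
Let $c^-$ and $c^+$ be the first and last of these vertices $c$. Write down
the edges of the walks $E_c$ in a single list, walk after walk, in
increasing order of $c$. A \emph{chain} is a sequence of walks
$G_1,\ldots,G_t$ with the following properties.
\begin{itemize}
\item Each $G_i$ runs from $a_i\in V(Q)$ to $b_i\in V(Q)$ and has no interior
vertex on $Q$.
\item We have $a_1<c^-$, $b_t>c^+$, and $a_{i+1}<b_i$ for $i<t$.
\item The edges of $G_1,\ldots,G_t$, in order, form a subsequence of the list.
\end{itemize}
A chain exists: start with $E_{c^-}$, and append $E_b$ as long as the current
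end $b$ is at most $c^+$. Choose a chain with the fewest edges. No vertex
occurs twice as an interior vertex, since we could delete everything between
the two occurrences. Minimality also gives $a_i\ge c^-$ for $i>1$,
$b_i\le c^+$ for $i<t$, and $a_j\ge b_i$ for $j\ge i+2$. Thus
\[
 a_1<a_2<b_1\le a_3<b_2\le a_4<\cdots<b_t.
\]
Let $R_1$ follow $Q$ from $a_1$ to $b_t$, except that it uses $G_i$ between
$a_i$ and $b_i$ for odd $i$. Define $R_2$ in the same way with even $i$.
These are internally disjoint paths from level at most $2$ to level $n$.

If $x,y\in F$ occur in this order on $R_1$ or on $R_2$, then the level of $y$
is at least that of $x$ minus $2B$. When both lie on walks $G_i$, this
follows from the order of the list. The general case follows because levels
do not decrease along $Q$.

For $1\le j\le B$, let $V_j$ be the union of the $W_l$ with
$4Bj\le l<4Bj+B$. Consecutive $W_l$ intersect, so $V_j$ is strong, and
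$V_1,\ldots,V_B$ is a tower. Both paths meet every $V_j$,
by~\eqref{eq:short}. They respect the tower, because levels in different
sets $V_j$ differ by at least $3B$. Apply Lemma~\ref{lem:rails} to their
subpaths from $V_1$ to $V_B$.
\end{proof}

\subsection{Finding a tower}

A \emph{haven of order $c+1$} in $H$ assigns to each set $Y$ of at most $c$
vertices a strong component $h(Y)$ of $H-Y$, so that $h(Y')\subseteq h(Y)$
whenever $Y\subseteq Y'$. Such a haven forces
$\dtw(H)\ge c$~\cite[(3.1)]{JRST}. A haven in a subdigraph extends to one in
the whole digraph, and reversing all edges preserves havens.

\begin{lemma}\label{lem:tower}
For each $n\ge2$ there is a constant $C$ such that, for all $c\ge1$, every
digraph $H$ with minimum outdegree at least $Cc$ and no haven of order $c+1$
has a threaded tower of order $n$.
\end{lemma}

\begin{proof}
Put
\[
 q:=2n+2,\qquad M:=(n+2)^n,\qquad K:=4M2^M,\qquad j_i:=qcK^{M-i}\quad(0\le i\le M),
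\]
and take $C:=5qK^M$. So all outdegrees are at least $5j_0$.

\medskip\noindent\emph{Splitting.}
Let $H'$ be a subdigraph with minimum outdegree at least $c$. Then some set
$Y$ with $|Y|\le c$ leaves two sink components in $H'-Y$. Otherwise, let
$h(Y)$ be the unique sink component. It has more than $c-|Y|$ vertices. So if
$Y\subseteq Y'$ and $|Y'|\le c$, then $h(Y)\setminus Y'$ is nonempty. No edge
of $H'-Y'$ leaves this set, so it contains $h(Y')$. Thus $h$ would be a
haven.

We can keep one of the two components and split the other again. Hence, if
$H[X]$ has minimum outdegree at least $qc$, then $X$ contains $q$ disjoint
strong sets $X'$ with $|N^+(X')\cap X|\le qc$.

\medskip\noindent\emph{A tree of strong sets.}
We assign a strong set $T_u$ to each node $u$ of the complete $q$-ary tree of
depth $M$. The root receives a sink component of $H$. Let $u$ have depth
$i<M$. Choose a minimal nonempty set $X_u\subseteq T_u$ such that
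$S_u:=N^+(X_u)\cap T_u$ has at most $j_i$ vertices. Split $X_u$ as above, and
assign the $q$ pieces to the children of $u$. Every set constructed has at
most $\sum_{i<M}(j_i+qc)\le4j_0$ outneighbours outside it. It therefore
induces minimum outdegree at least $j_0\ge qc$, and the splitting is always
possible. Deleting one vertex from $X_u$ adds at most one outneighbour, so
minimality gives $|S_u|=j_i$.

Let $v$ be a leaf below $u$. Then $T_v$ is a proper subset of $X_u$, and
\[
 |N^+(T_v)\cap X_u|\le qc+\sum_{i<l<M}(j_l+qc)\le\frac{4j_i}K.
\]
By minimality, $N^+(T_v)$ has more than $j_i$ vertices in $T_u$. They all lie
in $X_u\cup S_u$. So $T_v$ has edges to all but a fraction $4/K$ of $S_u$.

Choose $z_u\in S_u$ uniformly at random for each nonleaf $u$. A leaf $v$ is
\emph{good} if $T_v$ has an edge to $z_u$ for every proper ancestor $u$. A
nonleaf is \emph{good} if at least half of its children are good. A given
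leaf is bad with probability at most $4M/K=2^{-M}$, so we may fix the $z_u$
with at most a fraction $2^{-M}$ of the leaves bad. By induction, more than a
fraction $2^{i-M}$ of the leaves below a bad nonleaf of depth $i$ are bad.
Hence the root is good. Every good node $v$ has a good leaf below it or is
one, so
\begin{equation}\label{eq:hub}
 T_v\text{ has an edge to }z_u\text{ for every proper ancestor }u\text{ of }v.
\end{equation}

\medskip\noindent\emph{Descending the tree.}
We maintain a good node $u$ and a list of paths $P_1,\ldots,P_a$, with
$1\le a\le n$. Each $P_i$ starts at $z_{u_0}$, where $u_0$ is $u$ or an
ancestor of $u$. Its last vertex $e_i$ is its only vertex in $T_u$. The paths
are disjoint outside $T_u$. Initially $u$ is the root and the list consists
of the one-vertex path $z_u$.

For each $i$, take a shortest path in $T_u$ from $e_i$ to the union of the
sets $T_v$, where $v$ is a good child of $u$. There are at least $n+1$ good
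children, so some good child $u'$ receives none of these paths. Call
$T_u\setminus T_{u'}$ the \emph{layer} of this step, and let $A_i$ be the set
of vertices reachable from $e_i$ within it. Then $A_i$ contains $T_v$ for
some good child $v$ of $u$. It also has an edge to $T_{u'}$, since $T_u$ is
strong. There are two kinds of step.
\begin{enumerate}
\item[(i)] The sets $A_i$ are pairwise disjoint. If $a=n$, stop. Otherwise
extend each $P_i$ through $A_i$ to $T_{u'}$, and append the one-vertex path
$z_{u'}$ to the list.
\item[(ii)] Two of the sets intersect. Take the least $i$ such that $A_i$
meets some $A_{i'}$ with $i'>i$. Extend $P_i$ through $A_i$ to a first vertex
$x$ of $A_{i'}$, and then within $A_{i'}$ to $T_{u'}$. We say that $P_i$
\emph{absorbs} $P_{i'}$ at $x$. If $P_i$ has now absorbed $n+1$ paths, stop.
Otherwise extend each $P_l$ with $l<i$ through $A_l$ to $T_{u'}$, and remove
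all paths after $P_i$ from the list.
\end{enumerate}
In both cases we continue with $u'$. Record how many paths each member of the
list has absorbed. This sequence increases lexicographically at every step,
and it has fewer than $(n+2)^n=M$ possible values. So we stop before $u'$
becomes a leaf.

Suppose we stop in~(i). Let $U_i$ consist of $P_i$, a good child's set
$T_v\subseteq A_i$, and a path in $A_i$ from $e_i$ to $T_v$. These $n$ sets
are disjoint. By~\eqref{eq:hub}, each is strong and has an edge to every
other one. They form a threaded tower.

Suppose we stop in~(ii), with the path $P_i$. Consider one of its first $n$
absorptions, of a path $P'$ at a vertex $x$. Afterwards $P_i$ is last in the
list. It is never removed, so the next step is of kind~(i). In that step
$A_i$ contains the set $T_v$ of a good child. Follow $P'$, continue to $x$
within the layer, follow $P_i$ to its end at the start of that step, and
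continue within $A_i$ to $T_v$. Let $U$ consist of this walk and $T_v$.
By~\eqref{eq:hub}, $T_v$ has an edge to the start of $P'$, so $U$ is strong.

The set $U$ lies in the layers from the one where $P'$ starts to that of the
step of kind~(i). The next path absorbed by $P_i$ is created in this step or
later, and so starts in a later layer. Hence the $n$ sets $U$ occupy
disjoint, increasing ranges of layers. They form a tower
by~\eqref{eq:hub}. The path $P_i$ meets each of them and visits the layers in
order, so it threads the tower.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $C$ be the constant of Lemma~\ref{lem:tower} for $n=n_1(p)$, and put
$C_p:=C+1$. Part~(a) follows from Lemmas~\ref{lem:tower}
and~\ref{lem:second}.

For~(b), put $c:=\dtw(D)+1$. We use only that $D$ has no haven of order
$c+1$, which is unaffected by reversing all edges. Choose a minimal nonempty
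proper subset $A$ of $V(D)$ with $|N^+(A)|\le1$ or $|N^-(A)|\le1$. By
symmetry we may assume that $N^+(A)=\{z\}$. Then $D[A]$ has minimum outdegree
at least $Cc$, so it has a threaded tower of order $n_1$.

A path that starts at $z$ and enters $A$ can never leave $A$. So $z$ reaches
every vertex outside $A$ in $D-A$. Define $D'$ on $A\cup\{z\}$ as follows.
Keep all edges of $D$ with tail in $A$. For each $v\in A$ with an inneighbour
outside $A$, add the edge $zv$, labelled by the weight of a path from $z$ to
$v$ with no other vertex in $A$. Each cycle of $D'$ corresponds to a cycle of
$D$ of the same weight.

By the minimality of $A$, the digraph $D'-z=D[A]$ is strongly connected. Let
$a\in A$. The set $X$ of vertices that cannot reach $z$ in $D'-a$ satisfies
$N^+(X)\subseteq\{a\}$ in $D$. The set $X'$ of vertices that $z$ cannot reach
in $D'-a$ satisfies $N^-(X')\subseteq\{a\}$ in $D$. Both are proper subsets
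of $A$, and hence empty. So $D'$ is strongly $2$-connected, and
Lemma~\ref{lem:second} applies.
\end{proof}

\section{Zero-sum unions of cycles}

For an abelian $p$-group
$\Gamma=\mathbb Z_{n_1}\oplus\cdots\oplus\mathbb Z_{n_t}$, put
$\mathsf D(\Gamma):=1+\sum_i(n_i-1)$. This is its Davenport
constant~\cite{Olson}.

\begin{theorem}\label{thm:union}
Let $\Gamma$ be an abelian group of order $k$. Every $\Gamma$-labelled
digraph with minimum outdegree at least $k$ has a nonempty family of
disjoint cycles whose labels sum to zero. If $\Gamma$ is a $p$-group, minimum
outdegree $\mathsf D(\Gamma)$ suffices.
\end{theorem}

\begin{proof}
Let $\mathbb F$ be a field, and write $t^g$ for the element of the group
algebra $\mathbb F[\Gamma]$ corresponding to $g$. Given scalars
$x_{uv}\in\mathbb F$ on the edges, let $X$ be the matrix with entries
$x_{uv}t^{w(uv)}$. Then
\begin{equation}\label{eq:union}
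 \det(I-X)=\sum_{\mathcal K}(-1)^{|\mathcal K|}\,t^{w(\mathcal K)}
 \prod_{uv\in E(\mathcal K)}x_{uv},
\end{equation}
where $\mathcal K$ runs over all families of disjoint cycles and
$w(\mathcal K)$ is the sum of their labels. The empty family contributes
$1$. So it suffices to choose the $x_{uv}$ with $\det(I-X)=0$, because the
coefficient of $t^0$ must then have another nonzero term. By deleting edges,
we may assume that every outdegree equals the stated bound.

For the first statement, take $\mathbb F=\mathbb C$. Choose algebraically
independent numbers $f_\chi(v)$, one for each character $\chi$ of $\Gamma$
and each vertex $v$. For fixed $u$, consider the $k$ linear equations
\[
 \sum_{v\in N^+(u)}x_{uv}\,\chi(w(uv))f_\chi(v)=f_\chi(u),
\]
one for each $\chi$, in the $k$ unknowns $x_{uv}$. The coefficients are
nonzero multiples of distinct numbers $f_\chi(v)$, so the system is
nonsingular. Solve it for every $u$. For each $\chi$, the vector $f_\chi$ is
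then in the kernel of the image of $I-X$ under $\chi$. Hence every character
vanishes on $\det(I-X)$, and $\det(I-X)=0$.

For the second statement, put $d:=\mathsf D(\Gamma)$ and let $\mathbb F$ be
an infinite field of characteristic $p$. The augmentation ideal
$\mathfrak m$ of $\mathbb F[\Gamma]$ is generated by the elements
$t^{g_i}-1$, where $g_i$ generates $\mathbb Z_{n_i}$. Since
$(t^{g_i}-1)^{n_i}=0$, we have $\mathfrak m^d=0$. Choose vectors
$f_1,\ldots,f_d\in\mathbb F^{V(D)}$ whose restrictions to any $d$ vertices
are linearly independent. For each $u$, solve
\[
 \sum_{v\in N^+(u)}x_{uv}f_i(v)=f_i(u)\qquad(1\le i\le d).
\]
Let $G$ be an invertible matrix over $\mathbb F$ with first columns
$f_1,\ldots,f_d$. The first $d$ columns of $(I-X)G$ have all their entries in
$\mathfrak m$. So $\det(I-X)\in\mathfrak m^d=0$.
\end{proof}

In particular, minimum outdegree $k$ forces disjoint cycles whose total
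length is divisible by $k$.

\section{Sharpness constructions}

We use a labelled doubling operation, in the spirit of Thomassen's digraphs
without even cycles~\cite{Thomassen1985}. Fix a nonidentity element
$g\in\Gamma$. To \emph{double} a labelled digraph, add a new vertex $x'$ for
each vertex $x$, together with the following edges:
\begin{itemize}
\item $xx'$, labelled by the identity;
\item $x'x$, labelled $g$;
\item $x'y$, labelled $w(xy)$, for each old edge $xy$.
\end{itemize}
The only inneighbour of $x'$ is $x$. So every cycle of the new digraph is
either $xx'x$, with product $g$, or a subdivision of an old cycle with the
same product. Doubling preserves strong connectivity, raises the minimum
outdegree by one, and changes the maximum indegree from $\Delta$ to
$2\Delta+1$.

\begin{proposition}\label{prop:log}
For all $k\ge2$ and $j\ge0$, there is a $\mathbb Z_k$-labelled digraph with
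minimum outdegree $k+j$, maximum indegree less than $2^j(k+1)$, and no
zero-sum cycle.
\end{proposition}

\begin{proof}
By \cite[Proposition~6.2]{Siv}, some $k$-regular $\mathbb Z_k$-labelled
digraph has no zero-sum cycle. Double it $j$ times.
\end{proof}

The next construction joins a digraph to its reverse, as
in~\cite[Remark~1]{Steiner2026}, and adds one edge in the opposite direction.

\begin{proposition}\label{prop:composite}
Let $\Gamma$ be a finite group whose order $k\ge2$ is not prime. For every
$d\ge1$ there is a strongly connected $\Gamma$-labelled digraph with no
zero-sum cycle, with all indegrees and outdegrees at least $d$, and with
directed tree-width at most $2$.
\end{proposition}

\begin{proof}
Choose $g\in\Gamma$ of prime order and $h\notin\langle g\rangle$. Let $D_1$
be obtained from a single vertex by doubling $d$ times. It is strongly
connected, has $2^d$ vertices and minimum outdegree $d$, and each of its
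cycles has product $g$. All its labels are $g$ or the identity. Let $D_2$ be
a disjoint copy with every edge reversed. Add all edges from $D_2$ to $D_1$,
labelled by the identity, and one edge $e$ from $D_1$ to $D_2$, labelled $h$.

The result is strongly connected, and all its indegrees and outdegrees are
at least $d$. A cycle that avoids $e$ lies in $D_1$ or in $D_2$ and has
product $g$. A cycle that begins with $e$ has its product in
$h\langle g\rangle$. Neither is zero-sum.

Form a tree on $V(D_1)$ by making each new vertex $x'$ a child of $x$. By
induction on the number of doublings, every walk that leaves the subtree
rooted at $x'$ and returns to it passes through $x$. So this tree, with
one-vertex bags and guard $\{x\}$ on the edge $xx'$, is a directed
tree-decomposition of width $1$ of $D_1$, and also of $D_2$. Deleting an end
of $e$ leaves only strong components inside $D_1$ or $D_2$. Hence the
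directed tree-width is at most $2$.
\end{proof}

\begin{proposition}\label{prop:union}
Theorem~\ref{thm:union} fails with minimum outdegree $k-1$ for
$\Gamma=\mathbb Z_k$, and with minimum outdegree $\mathsf D(\Gamma)-1$ for
every nontrivial abelian $p$-group $\Gamma$.
\end{proposition}

\begin{proof}
Let $d$ be $k$ or $\mathsf D(\Gamma)$, respectively. Taking $n_i-1$ copies of
a generator of each cyclic factor $\mathbb Z_{n_i}$ gives a sequence
$h_1,\ldots,h_{d-1}$ with no nonempty zero-sum subsequence. In the complete
digraph on $\{0,\ldots,d-1\}$, label $ij$ by $h_i$ if $j<i$, and by $0$
otherwise. A nonempty family of disjoint cycles uses at least one edge $ij$
with $j<i$, and these edges have distinct tails. So its total label is
nonzero.
\end{proof}

\section{Discussion and open problems}

Theorem~\ref{thm:prime} and Proposition~\ref{prop:composite} answer Diwan's
question for bounded directed tree-width. For composite order the answer is
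negative in general. For odd prime order, the general case remains open, and
the value $p+1$ proposed in~\cite{Siv} may still be correct. Our constant
$C_p$ is very large.

Directed tree-width enters the proof only in Lemma~\ref{lem:tower}. A
positive answer to the following question would therefore settle Diwan's
question for all primes.

\begin{question}
Is there, for every $n$, a number $d$ such that every digraph with minimum
outdegree at least $d$ has a threaded tower of order $n$?
\end{question}

Theorem~\ref{thm:ratio} asks for an outdegree of order
$k\log(2\Delta/\delta)$, while Proposition~\ref{prop:log} shows only that
order $k+\log(\Delta/\delta)$ is needed.

\begin{question}
Is there an absolute constant $C$ such that minimum outdegree
$C(k+\log\Delta)$ forces a zero-sum cycle for every group of order $k$?
\end{question}

Finally, we do not know whether the Davenport constant is the exact
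threshold in Theorem~\ref{thm:union} for every finite abelian group. The
construction in Proposition~\ref{prop:union} shows that it is always a lower
bound.

\end{document}
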